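\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\LIS}{\mathsf{LIS}}

\begin{document}

\title{A Simple Proof for Dynamic Longest Increasing Subsequence\\ and Erd\H{o}s--Szekeres Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mitzenmacher and Seddighin showed that the longest increasing subsequence (\textsf{LIS}) of an array can be approximated under insertions and deletions within a factor $(1/\epsilon)^{O(1/\epsilon)}$, with worst-case update time $\tilde O(n^\epsilon)$. In this paper, we give a short, self-contained proof of their theorem, with the better factor $2^{O(1/\epsilon)}$. The algorithm stores the table of a single dynamic program and, after each operation, recomputes the parts that may have changed. It uses neither grid packing nor sparsification, and it has no amortized version that must then be deamortized. As in the original work, it follows that a sequence can be partitioned into $O_\epsilon(\sqrt n)$ monotone subsequences in time $O_\epsilon(n^{1+\epsilon})$.
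\end{abstract}

\section{Introduction}

For an array $a=\langle a_1,\ldots,a_n\rangle$, let $\LIS(a)$ be the largest length of a strictly increasing subsequence of $a$. Patience sorting computes it in time $O(n\log n)$~\cite{Fre}. In the dynamic problem, the array starts empty and elements are inserted, deleted, or substituted at arbitrary positions. An estimate of $\LIS(a)$ is due after every operation, and the update time is measured in terms of the current length $n$.

The main theorem of Mitzenmacher and Seddighin~\cite{MS20,MS21} says that, for every constant $\epsilon>0$, a constant factor approximation can be maintained with worst-case update time $\tilde O(n^\epsilon)$. We give a simpler proof (Theorem~\ref{thm:main}) that keeps all of their guarantees. The algorithm is deterministic, the values are arbitrary, the time bound holds for every operation, and a subsequence of the reported length can be listed in time proportional to that length. Table~\ref{tab:results} compares the bounds.

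\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Reference & Approximation factor & Worst-case update time\\
\hline
Mitzenmacher and Seddighin~\cite{MS21} & $O((1/\epsilon)^{O(1/\epsilon)})$ & $\tilde O(n^\epsilon)$\\
\hline
Kociumaka and Seddighin~\cite{KS} & $1+o(1)$ & $n^{o(1)}$\\
\hline
Gawrychowski and Janczewski~\cite{GJ} & $1+\epsilon$ & $O(\epsilon^{-5}\log^{11}n)$\\
\hline
This paper & $4^{\lceil 6/\epsilon\rceil}$ & $O_\epsilon(n^\epsilon)$\\
\hline
\end{tabular}
\caption{Approximation algorithms for dynamic \textsf{LIS}. Our bounds imply those in the first row. We do not recover the stronger bounds of~\cite{KS,GJ}.}\label{tab:results}
\end{table}

\subsection{Erd\H{o}s--Szekeres partitioning problem}

This problem asks us to split a sequence of $n$ distinct numbers into $O(\sqrt n)$ monotone subsequences. Bar-Yehuda and Fogel~\cite{BF} solve it in time $O(n^{1.5})$, and~\cite{MS21} lowers the exponent to $1+\epsilon$ by means of dynamic \textsf{LIS}. We include the short deduction, in the form given in~\cite{GJ}.

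\begin{theorem}\label{thm:es}
For every constant $\epsilon>0$, a sequence of $n$ distinct numbers can be partitioned into $O_\epsilon(\sqrt n)$ monotone subsequences in time $O_\epsilon(n^{1+\epsilon})$.
\end{theorem}
\begin{proof}
Insert the sequence into the structure of Theorem~\ref{thm:main}, and let $c$ be its approximation factor. While the maintained subsequence has length at least $\sqrt n$, output it and delete its elements. This produces at most $\sqrt n$ parts, using at most $2n$ operations in all. The remaining sequence has \textsf{LIS} less than $c\sqrt n$. Using patience sorting, label each of its elements with the length of the longest increasing subsequence ending there. Elements with equal labels form a decreasing subsequence, so fewer than $c\sqrt n$ further parts suffice.
\end{proof}

\subsection{Related Work}

We know of three earlier proofs of the theorem. The original one~\cite{MS20,MS21} rests on \emph{grid packing}, a family of row and column segments at many scales and shifts that covers each grid cell few times. Every segment runs its own dynamic \textsf{LIS} instance. Instances expire, so at each level of the recursion their replacements are prepared in the background. Kociumaka and Seddighin~\cite{KS} keep this deamortization and extend grid packing to multisegments. Gawrychowski and Janczewski~\cite{GJ} instead maintain sparsified covers of intervals in persistent search trees, and they deamortize in three separate places. The last two papers prove stronger results than ours, and~\cite{GJ} also improves the time in Theorem~\ref{thm:es} to $\tilde O(n)$. For exact dynamic algorithms, see~\cite{CCP,KS}.

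Our proof uses no result of these papers, but it borrows several ideas. The observation that half of an increasing subsequence lies in non-conflicting pieces of rows and columns is from~\cite{MS20}, and the parity argument in Lemma~\ref{lem:dp} is a variant of it. Recursing on whole rows and columns, and storing answers for all grid-aligned rectangles, is done in~\cite{KS}, which is the work closest to ours. Indexing subproblems by a pair of levels, as in a two-dimensional range tree, is done in~\cite{GJ}. Lemma~\ref{lem:buckets} is a version of the folklore technique of passing an item to a neighboring node, familiar from B-trees and unrolled linked lists. The last step of Theorem~\ref{thm:main} is a form of global rebuilding~\cite{Ove}. Our contribution is to show that these elementary ingredients suffice by themselves.

\subsection{Preliminaries}

A substitution is a deletion followed by an insertion, so we treat only the latter two operations. As in~\cite{MS21}, the values are distinct.\footnote{To allow repeated values, order equal values by decreasing position. Locating a new element by value then takes time $O(\log^2 n)$, which changes none of our bounds.} We access them only through comparisons.

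The elements are ordered in two ways, by position and by value, and no operation changes the relative order of two existing elements. We keep each order as a doubly linked list with a balanced search tree on top. Thus the element involved in an operation, and its neighbors in both orders, are found in time $O(\log n)$. A \emph{run} is a set of consecutive items of a list.

A \emph{chain} is a set of elements on which the two orders agree, that is, an increasing subsequence. We write $\LIS(S)$ for the largest size of a chain in a set $S$. A nonempty chain is stored as an immutable record that holds its size and either one element or pointers to two nonempty chains whose concatenation it is. Hence concatenation takes constant time, and a chain of size $x$ can be listed in time $O(x)$.

\section{Summary of the Results and Techniques}

We cut both orders into buckets of size at most $B^h$ for each level $h=0,\ldots,d$, where $d$ is a constant and $B\approx n^{1/d}$. A position level and a value level together divide the elements into \emph{boxes}. Each box is a grid with $O(B)$ rows and columns, and these rows and columns are boxes themselves. For every rectangular \emph{window} of every such grid, we store one chain.

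The main point is that a window of a box meets a row or column in a window of that row or column. So the table of a box can be computed from the tables of its rows and columns, and from nothing else. One recurrence does this in time $O(B^6)$ and loses a factor of $2$ (Section~\ref{sec:dp}). An element belongs to only $(d+1)^2$ boxes, so we can afford to recompute their tables from scratch.

This is why grid packing is not needed. In~\cite{MS21}, overlapping segments run separate instances. The overlap multiplies through the recursion and therefore has to be kept small. Here all segments of a row are entries of the same table, and we can keep all of them.

To keep the buckets balanced, we never split or merge large buckets. Instead, each operation moves at most one element per level in each order (Section~\ref{sec:buckets}), so the time bound holds in the worst case from the start. Section~\ref{sec:main} puts the two parts together.

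\medskip
\noindent\textbf{Theorem~\ref{thm:main}} [restated informally]. \textit{Dynamic \textsf{LIS} can be approximated within a factor $2^{O(1/\epsilon)}$ with worst-case update time $O_\epsilon(n^\epsilon)$.}

\section{Maintaining Buckets with One Move per Operation}\label{sec:buckets}

\begin{lemma}\label{lem:buckets}
Let $s,B\ge2$ be integers. A linked list that starts empty and undergoes insertions and deletions can be kept partitioned into runs of at most $s$ items, called buckets, so that:
\begin{enumerate}
\item[(i)] each operation takes constant time and changes the bucket of at most one other item;
\item[(ii)] every run of at most $Bs$ items meets at most $2B+3$ buckets.
\end{enumerate}
\end{lemma}
\begin{proof}
Each item points to its bucket, and each bucket records its size and its first and last items. Empty buckets are discarded. Call a bucket \emph{full} if it has $s$ items. We maintain the invariant that \emph{of any two adjacent buckets, at least one is full}.

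An inserted item joins the bucket of one of its neighbors, or a new bucket if the list was empty. If this bucket now has $s+1$ items, its last item leaves. That item joins the next bucket if the next bucket exists and is not full, and otherwise it forms a new bucket. Full buckets stay full and a new bucket has only full neighbors, so the invariant is preserved.

A deleted item leaves its bucket. If this bucket was full and has a neighbor that is not full, it takes the nearest item of that neighbor. In the end exactly one bucket has shrunk, and all of its neighbors are full. Indeed, if it was not full, this is the invariant; if it was full, a non-full neighbor would have refilled it. So the invariant is preserved, even if that bucket is now empty. This proves (i).

For (ii), all buckets that meet the run, except possibly the first and the last, lie inside it. At most $B$ of these inner buckets are full, so by the invariant at most $B+1$ are not.
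\end{proof}

\section{Dynamic Programming over Windows}\label{sec:dp}

An \emph{$m$-grid} is a set of elements that is cut by position into at most $m$ nonempty \emph{columns}, and by value into at most $m$ nonempty \emph{rows}. Both are numbered in increasing order. A \emph{slice} is a row or a column. The \emph{window} $[c_1,c_2]\times[r_1,r_2]$ consists of the elements that lie in columns $c_1,\ldots,c_2$ and in rows $r_1,\ldots,r_2$. We call a chain $C\subseteq S$ \emph{$\alpha$-approximate for $S$} if $|C|\ge\LIS(S)/\alpha$.

\begin{lemma}\label{lem:dp}
Suppose that for every window $W$ and slice $Z$ of an $m$-grid, we can look up an $\alpha$-approximate chain for $W\cap Z$ in time $O(m)$. Then in total time $O(m^6)$ we can compute a $2\alpha$-approximate chain $T(W)$ for every window $W$.
\end{lemma}
\begin{proof}
A \emph{cut} of $W=[c_1,c_2]\times[r_1,r_2]$ is a pair of windows
\[
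W^-=[c_1,c]\times[r_1,r],\qquad W^+=[c+1,c_2]\times[r+1,r_2],
\]
where $c_1\le c<c_2$ and $r_1\le r<r_2$. Every element of $W^-$ precedes every element of $W^+$ in both orders. We process the windows by increasing number of columns, and let $T(W)$ be the longest of the following chains:
\begin{enumerate}
\item[(a)] the given chain for $W\cap Z$, for each slice $Z$;
\item[(b)] the concatenation of $T(W^-)$ and $T(W^+)$, for each cut of $W$.
\end{enumerate}
There are at most $m^4$ windows, and each takes time $O(m^2)$.

Call a nonempty chain a \emph{piece} if it lies within one slice. Call a sequence of pieces \emph{separated} if each one starts in a strictly later column and a strictly later row than those in which the previous one ends. We claim that if $W$ contains separated pieces $D_1,\ldots,D_t$, then
\begin{equation}\label{eq:sep}
|T(W)|\ge(|D_1|+\cdots+|D_t|)/\alpha .
\end{equation}
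For $t=1$ this follows from (a). For $t>1$, cut $W$ at the column $c$ and row $r$ in which $D_1$ ends. Then $D_1\subseteq W^-$ and $D_2,\ldots,D_t\subseteq W^+$, so the claim follows from (b) and induction on $t$.

Now divide a longest chain of $W$ greedily into pieces $C_1,C_2,\ldots$, each time removing the longest prefix that is a piece (Figure~\ref{fig:pieces}). No slice contains both the last element of $C_k$ and the first element $q$ of $C_{k+2}$. Such a slice would contain all elements of the chain between these two, so $C_{k+1}\cup\{q\}$ would be a piece, contrary to the choice of $C_{k+1}$. Hence $C_1,C_3,\ldots$ are separated, and so are $C_2,C_4,\ldots$. One of these two sequences has total size at least $\LIS(W)/2$, and \eqref{eq:sep} completes the proof.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!20] (0,0) rectangle (2,1);
\fill[gray!20] (2,1) rectangle (5,4);
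\draw[gray] (0,0) grid (5,4);
\draw[thick] (0.4,0.2)--(1.2,0.5)--(1.4,0.8);
\draw[thick] (1.6,1.4)--(1.8,2.2);
\draw[thick] (2.5,2.45)--(3.3,2.75);
\draw[thick] (3.7,3.3)--(4.5,3.7);
\foreach \x/\y in {0.4/0.2,1.2/0.5,1.4/0.8,2.5/2.45,3.3/2.75} \fill (\x,\y) circle (0.09);
\foreach \x/\y in {1.6/1.4,1.8/2.2,3.7/3.3,4.5/3.7} \draw[fill=white] (\x,\y) circle (0.09);
\end{tikzpicture}
\caption{A chain divided greedily into four pieces. The odd pieces (black) are separated, and so are the even pieces (white). The shaded windows form the cut used for the odd pieces.}\label{fig:pieces}
\end{figure}

\section{A $2^{O(1/\epsilon)}$ Approximation for \textsf{LIS} with Update Time $O(n^\epsilon)$}\label{sec:main}

We first assume that an upper bound $N$ on the length of the array is known.

\begin{lemma}\label{lem:cap}
Let $d\ge1$ and $N\ge2$ be integers. For an array that starts empty and never has more than $N$ elements, we can maintain a $4^d$-approximate chain with worst-case update time $O_d(N^{6/d})$.
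\end{lemma}
\begin{proof}
Let $B=\lceil N^{1/d}\rceil$ and $m=2B+3$. For each level $h=0,\ldots,d$, we partition each of the two orders into buckets of size at most $B^h$. At level $0$ the buckets are singletons, and at level $d$ there is a single bucket. At the other levels we use Lemma~\ref{lem:buckets} with $s=B^h$. These partitions are maintained independently and need not be nested.

\medskip\noindent\textbf{Boxes.}
Let $X_h(p)$ and $Y_h(p)$ be the level-$h$ position bucket and value bucket of an element $p$. For $0\le i,j\le d$, the \emph{$(i,j)$-name} of $p$ is the tuple of pointers
\[
\bigl(X_i(p),\ldots,X_d(p);\ Y_j(p),\ldots,Y_d(p)\bigr).
\]
An \emph{$(i,j)$-box} is a nonempty set consisting of all elements with a given $(i,j)$-name. If $i=0$ or $j=0$, the box is a single element, which we view as a grid with one row and one column.

For $i,j\ge1$, we cut an $(i,j)$-box $S$ into columns by the position buckets of level $i-1$, and into rows by the value buckets of level $j-1$. The columns are then $(i-1,j)$-boxes and the rows are $(i,j-1)$-boxes. Since $S$ lies in a position bucket of size at most $B^i$, it has at most $m$ columns, by Lemma~\ref{lem:buckets}(ii) (or trivially, if $i=1$). The same holds for rows, so $S$ is an $m$-grid.

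\medskip\noindent\textbf{Tables.}
We keep the boxes in a balanced search tree keyed by name. Every $(i,j)$-box stores the ordered lists of its columns and rows, and a table with a $2^{i+j}$-approximate chain for each of its windows. A nonempty array is itself a window of the $(d,d)$-box, so that table contains the required $4^d$-approximate chain.

The table is trivial if $i=0$ or $j=0$. Otherwise, let $W$ be a window of the box $S$, and let $Z$ be a column of $S$ that meets $W$. Then \emph{$W\cap Z$ is a window of $Z$}. This is clear if $Z$ is a single element. If it is not, the rows of $Z$ are cut by the same value buckets as the rows of $S$, so $W\cap Z$ is a union of consecutive rows of $Z$. By scanning the rows of $S$ and $Z$, we find this window, or learn that $W\cap Z$ is empty, in time $O(m)$. The same holds with rows and columns exchanged. Therefore Lemma~\ref{lem:dp}, with $\alpha=2^{i+j-1}$, computes the table of $S$ from the tables of its slices in time $O(m^6)$.

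\medskip\noindent\textbf{Updates.}
When an operation arrives, we first update the buckets. Call an element \emph{touched} if it is inserted, deleted, or moved to another bucket. By Lemma~\ref{lem:buckets}(i), at most $2d-1$ elements are touched. Call a name \emph{dirty} if some touched element has that name before or after the operation. There are $O(d^3)$ dirty names. A box whose name is not dirty has the same elements as before, and they are all in the same buckets as before. Its lists and its table therefore remain correct.

We remove the dirty names from the search tree. Then we go through them in order of increasing $i+j$ and rebuild those that now name a box, skipping any name that contains a discarded bucket. If $i=0$ or $j=0$, the name specifies a single element, and we check whether that element now has this name. Otherwise, we walk through the at most $m$ position buckets of level $i-1$ that meet the name's position bucket of level $i$. We extend the name by each of them and look up the result. All boxes with a smaller sum $i+j$ are already up to date, so this finds the columns in order, and it finds none exactly when no box has this name. If the box exists, we find its rows in the same way, compute its table as above, and insert it into the search tree.

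Each dirty name costs $O(m)$ search tree operations, each taking time $O_d(\log N)$, plus time $O(m^6)$ for the table. Since $\log N\le d\log B$, the update time is $O_d(m^6)=O_d(N^{6/d})$.
\end{proof}

It remains to replace $N$ by the current length of the array.

\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$, there is a deterministic algorithm for dynamic \textsf{LIS} with approximation factor $4^{\lceil6/\epsilon\rceil}$ and worst-case update time $O_\epsilon(n^\epsilon)$, where $n$ is the current length of the array. After reporting a value $x$, the algorithm can list an increasing subsequence of length $x$ in time $O(x)$.
\end{theorem}
\begin{proof}
Let $d=\lceil6/\epsilon\rceil$. For each $K\in\{1,2,4,\ldots\}$, an instance of Lemma~\ref{lem:cap} with $N=4K$ holds the prefix of the array of length
\[
\ell_K(n)=\max\bigl\{0,\ \min\{n,\ 2n-K,\ 4K-n\}\bigr\}.
\]
If $K\le n<2K$, then $\ell_K(n)=n$. So one instance holds the whole array, and we report its chain.

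An instance is nonempty only if $K/2<n<4K$. Empty instances are not stored, and creating one requires only computing $B$ and setting up $O(d)$ empty lists and trees. Thus an operation concerns $O(1)$ instances, all with $K=O(n)$. In each of them, we apply the operation if it falls within the stored prefix. We then append or remove elements at the end of the prefix until it has the right length. This takes $O(1)$ further operations, because $\ell_K$ changes by at most $2$ when $n$ changes by $1$. As $\ell_K\le 2K$, the instance never holds more than $2K+1\le N$ elements. The update time is therefore $O_d(n^{6/d})=O_\epsilon(n^\epsilon)$.
\end{proof}

\end{document}
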